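\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}
\newcommand{\La}{\Lambda}\newcommand{\W}{\mathcal W}\newcommand{\fa}{\mathfrak a}
\renewcommand{\Im}{\operatorname{Im}}\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}[section]\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}\newtheorem{Def}[thm]{Definition}\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Anderson--Bernoulli model with sub-exponential hopping]{Localization and weak unique continuation for the Anderson--Bernoulli model with sub-exponential hopping on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
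We prove localization near the spectral edges, at every coupling and in every dimension, for the Anderson--Bernoulli model with hopping $e^{-|n|_1^\alpha}$, $0<\alpha<1$. The proof also covers all rational symbols on $\Z^d$, and all symbols on $\Z$ that continue analytically to an algebraic singularity at infinity. It rests on a one-sided unique continuation principle, obtained with Wronskians, and on a Wegner estimate that needs only a small power of the available sites.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The Anderson model \cite{And58} is the operator $H=T+\lambda V$ on $\ell^2(\Z^d)$, where $T$ is a hopping operator and $V$ is an i.i.d.\ potential. For a regular single-site law, localization is proved by multi-scale analysis (MSA) \cite{FS83} or by fractional moments \cite{AM93}. Long-range hopping can then be allowed; see \cite{SWY24,JS26} for recent results. These arguments average the resolvent over the potential, which is not possible for a Bernoulli law.

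With nearest-neighbour hopping, the Anderson--Bernoulli model on $\Z$ was treated in \cite{CKM87}. In higher dimensions, Bourgain \cite{Bou04} and Bourgain--Kenig \cite{BK05} replaced averaging by Sperner's lemma and, in the continuum, unique continuation. On the lattice, edge localization was then proved by Ding--Smart \cite{DS20} for $d=2$, by Li--Zhang \cite{LZ22} for $d=3$, and by Li--Liu--Zhang \cite{LLZ26} for all $d\ge2$. Imbrie \cite{Imb21} treated potentials with many values at large disorder.

For long-range hopping on $\Z$, Yeung and Oono \cite{YO87} observed localization numerically for the kernels $e^{-|n|/100}$, $e^{-\sqrt{|n|}}$ and $|n|^{-3}$, with Bernoulli potentials among others. The closest earlier work is that of Liu, Shi and Zhang \cite{LSZ26}. They prove edge localization on $\Z$ when the symbol of $T$ is rational, which includes the first kernel. They leave open sub-exponential and power-law decay, more general symbols, and higher dimensions.

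Sub-exponential decay raises two difficulties. First, no finite-range recurrence is available to prove unique continuation. Second, the a priori bound on an eigenfunction is only $e^{-\gamma|x|^\alpha}$, and the true decay may be much faster. The distance from a resonance then does not tell us how strongly a site influences the eigenvalue. In this paper we overcome both difficulties, in every dimension.

\subsection{Main results}
Consider on $\ell^2(\Z^d)$, $d\geq1$, the operator
\begin{equation}\label{H}
H=T+\lambda V,\qquad T(x,y)=f(x-y),\qquad \lambda>0,
\end{equation}
where the $V(x)=\omega_x$ are independent and uniform on $\{0,1\}$. Let $\hat f(\theta)=\sum_nf(n)e^{-in\cdot\theta}$ on $\T^d=(\R/2\pi\Z)^d$. We assume:
\begin{itemize}
\item[\textbf{(A1)}] $\hat f$ is real and $\min\hat f=0$;
\item[\textbf{(A2)}] $|f(n)|\le C_Te^{-c_T|n|^\alpha}$ for some $0<\alpha\le1$ and $c_T>0$;
\item[\textbf{(A3)}] $\log\hat f\in L^1(\T^d)$.
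\end{itemize}
The spectrum is almost surely $[0,\max\hat f]+\{0,\lambda\}$. Assumption \textbf{(A3)} is automatic for a non-constant real-analytic symbol.

Write $\theta=(\zeta,\theta')$, with $\zeta$ the first coordinate, and put $e_y(\zeta)=e^{-iy\zeta}$. Call $T$ \emph{continuable} if there is an open set $\mathcal D\subset\C$ with the following properties. It contains a real interval $I_0$ and a half-plane $\{\Im\zeta\ge\tau_0\}$, $\tau_0>0$. The set $\mathcal D\cap\{\Im\zeta>0\}$ is connected. For each $\theta'$, the restriction of $\hat f(\cdot,\theta')$ to $I_0$ extends to a holomorphic function $F=F_{\theta'}$ on $\mathcal D$. We consider three classes.
\begin{itemize}
\item $T\in\mathscr R$ if $\hat f$ is a quotient of trigonometric polynomials whose denominator has no zero on $\T^d$.
\item $T\in\mathscr A$ if $d=1$, $T$ is continuable, and on the half-plane $F$ is a convergent series $\sum_{m\le m_0}a_me_{m/q}$ for some integer $q\ge1$.
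\item $T\in\mathscr L$ if $T$ is continuable, $F$ is bounded on $\mathcal D$, and for some $\beta$
\begin{equation}\label{log}
C^{-1}\tau^{-\beta}\le|F'(\zeta)|\le C\tau^{-\beta}\quad\text{whenever }\tau=\Im\zeta\ge\max(\tau_0,|\Re\zeta|).
\end{equation}
The bounds are to be uniform in $\theta'$.
\end{itemize}
In the Laurent variable $z=e^{-i\zeta}$, a symbol in $\mathscr A$ has at worst an algebraic singularity at $z=\infty$, and a symbol in $\mathscr L$ has a logarithmic branch point there.

\begin{thm}\label{main}
Let $T\in\mathscr R\cup\mathscr A\cup\mathscr L$ satisfy \textup{\textbf{(A1)}--\textbf{(A3)}}, and let $\lambda>0$. There is $\delta_*>0$ such that, almost surely, $H$ has pure point spectrum in $[0,\delta_*]$, and every eigenfunction $\psi$ with eigenvalue in this interval satisfies
\[|\psi(x)|\le C_\psi e^{-\gamma_\psi|x|^\alpha}\quad\text{for some }C_\psi,\gamma_\psi>0.\]
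\end{thm}

\begin{cor}\label{cor}
Let $d\ge1$, $0<\alpha<1$, $\lambda>0$ and $f(n)=\pm e^{-|n|_1^\alpha}$. Then the conclusion of Theorem \ref{main} holds near both endpoints of the spectrum of $H$.
\end{cor}

\begin{rmk}
(1) The case $T\in\mathscr R$, $d=1$ is \cite[Theorem 1.1]{LSZ26}. The case $d=1$, $\alpha=\frac12$ of Corollary \ref{cor} is the second kernel of \cite{YO87}.

(2) The class $\mathscr A$ contains every real-analytic symbol that is algebraic in $z$. It also contains the symbol with two essential singularities in \cite[Counterexample 2.2]{LSZ26}, for which the unique continuation property of that paper fails.

(3) Beyond \textbf{(A1)}--\textbf{(A3)}, the proof uses only the property in Definition \ref{WUC}. The overall MSA scheme and the elimination of the energy follow \cite{BK05}. Lemma \ref{rankone} plays the role of \cite[Lemma 5.1]{DS20}. In place of Sperner's lemma we use the bound of O'Donnell and Servedio \cite{OS07} on influences in a decision tree. The potential is also revealed adaptively in \cite{LLZ26}, for a different purpose. Wronskians are a classical tool for sparse polynomials \cite{VP75}.

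(4) We do not obtain localization in the interior of the spectrum, for power-law hopping, or for every exponentially decaying hopping.
\end{rmk}

\subsection{Organization of the paper}
Section \ref{sUC} proves unique continuation. Section \ref{sinit} treats the initial scale. Section \ref{sMSA} contains the MSA and the Wegner estimate. Section \ref{sloc} eliminates the energy. Three computations are placed in the appendices.

\subsection{Notations}
\begin{itemize}
\item $|\cdot|$ and $|\cdot|_1$ are the $\ell^\infty$ and $\ell^1$ norms on $\Z^d$. We write $\La_L(x)=\{y:|y-x|\le L\}$ and $\La_L=\La_L(0)$. Note that $|x-y|^\alpha$ is a metric.
\item $\prec$ is the lexicographic order, and $\|\cdot\|$ is the $\ell^2$ or operator norm.
\item $A=H-E$. The restriction of an operator to $\La$ carries the subscript $\La$.
\item $\partial=i\,d/d\zeta$, so that $\partial e_y=ye_y$.
\item Constants, and thresholds implied by ``large'', may depend on $d,T,\lambda$.
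\end{itemize}

\section{The weak unique continuation principle}\label{sUC}

\begin{Def}\label{WUC}
The operator \eqref{H} has the \emph{weak unique continuation property} (WUC) if there are $\delta_0>0$ and $B\ge2$ such that the following holds for each $M\ge1$, all $t\ge t_0(M)$, all $E\in[1/t,\delta_0]$ and all $\omega$. If $u$ is supported in a cube of radius $t^M$ and
\[\|u\|_1=1,\qquad\|Au\|_1\le e^{-Bt},\qquad|u(x)|\ge e^{-t},\]
then $|u(y)|\ge e^{-Bt}$ for at least $t^{1/5}$ sites $y\succ x$.
\end{Def}

Nothing is required about the distance of these sites from $x$.

\begin{thm}\label{UC}
If $T\in\mathscr R\cup\mathscr A\cup\mathscr L$ satisfies \textup{\textbf{(A1)}--\textbf{(A3)}}, then the WUC holds for every $\lambda>0$.
\end{thm}

\begin{proof}
Put $W=\lambda V-E$. We use twice that, for fixed $\varkappa\in\C$ and small $\delta_0$,
\begin{equation}\label{away}
|\varkappa+W(x)|\ge E\ge1/t\quad\text{for all }x.
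\end{equation}

\smallskip\noindent\textbf{(Step 1: the class $\mathscr R$.)}
There are finitely supported $p,q$ with $q\neq0$ and $q*f=p$, so $q*Au=p*u+q*(Wu)$. Let $m$ be the $\prec$-largest point of the union of their supports. Evaluating at $x+m$ gives
\[|p(m)+q(m)W(x)|\,|u(x)|\le Ce^{-Bt}+C\max_{y\succ x}|u(y)|.\]
By \eqref{away}, the first factor is at least $c/t$. Take $B=3$. Whenever $|u(x)|\ge e^{-2t}$, some $y\succ x$ then has $|u(y)|\ge c|u(x)|/t$. For large $t$ this can be iterated $\lceil t^{1/5}\rceil$ times.

\smallskip\noindent\textbf{(Step 2: two Wronskians.)}
Now let $T\in\mathscr A\cup\mathscr L$, and suppose that the conclusion fails. Translate $x$ to $0$ and put $k=\lfloor t^{1/5}\rfloor$. In the rest of the proof $C$ may depend on $M$, while $c$ is independent of $M,B,t$.

There are integers $0<y_1<\dots<y_k\le3t^M$ such that $|u|<e^{-Bt}$ at every site whose first coordinate is positive and is not one of the $y_j$. Replace $u$ by $0$ at all those sites. Put $w=-Wu$ and $r=Tu-w$. Then $\|r\|_1\le t^Ce^{-Bt}$. By \textbf{(A2)}, $\sum_x|x|^{2m}|r(x)|\le t^{Ck}$ for $m\le2k$. Cauchy--Schwarz gives
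\begin{equation}\label{res}
|\partial^m\hat r|\le t^{Ck}e^{-Bt/2}\quad\text{on }\T^d,\qquad m\le2k.
\end{equation}
Let $u_n=\sum_{x'}u(n,x')e^{-ix'\cdot\theta'}$, and define $w_n$ likewise. Since $u(0)$ is a Fourier coefficient of $\theta'\mapsto u_0$, we can fix $\theta'$ with $|u_0|\ge e^{-t}$. Put
\[U=\sum_{n\le0}u_ne_n,\qquad g_0=FU-\sum_{n\le0}w_ne_n.\]
Both sums are bounded by $C$ in the upper half-plane. On $I_0$,
\begin{equation}\label{dep}
\hat r=g_0+\sum_{j=1}^k(u_{y_j}F-w_{y_j})e_{y_j}.
\end{equation}
We define functions $g_1,\dots,g_N$ whose span contains the last sum:
\begin{align*}
T\in\mathscr A:&\quad N=k,\quad g_j=(F+W(y_j))e_{y_j};\\
T\in\mathscr L:&\quad N=2k,\quad g_j=e_{y_j},\quad g_{k+j}=Fe_{y_j},\quad y_{k+j}:=y_j\quad(1\le j\le k).
\end{align*}
Put $y_0=0$ and
\[\W=\det\big(\partial^{m-1}g_j/e_{y_j}\big)_{1\le m,j\le N},\qquad\W_0=\det\big(\partial^mg_j/e_{y_j}\big)_{0\le m,j\le N}.\]
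These functions are holomorphic on $\mathcal D$. Dividing by $e_{y_j}$ has removed the exponentially large factors. By Cauchy's estimates for $F$, the entries are at most $t^{Ck}$ on any fixed compact subset of $\mathcal D\cap\{\Im\zeta\ge0\}$. Hence
\begin{equation}\label{upper}
|\W|,\ |\W_0|\le\exp(Ck^2\log t)
\end{equation}
there. If $T\in\mathscr L$, the same bounds hold on all of $\{\Im\zeta\ge\tau_0+1\}$.

By \eqref{dep}, on $I_0$ we may replace $g_0$ by $\hat r$ in $\W_0$. So \eqref{res} gives $|\W_0|\le\exp(-Bt/2+Ck^2\log t)$ on a fixed subinterval of $I_0$. Join this subinterval to a given compact set $\mathcal Q\subset\{\Im\zeta>\tau_0\}$ by a bounded domain in the upper half-plane whose closure lies in $\mathcal D$. The two-constants theorem \cite[Theorem 4.3.7]{Ran95} yields
\begin{equation}\label{small}
|\W_0|\le\exp(-cBt+Ck^2\log t)\quad\text{on }\mathcal Q,
\end{equation}
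where $c>0$ depends only on $\mathcal D$, $I_0$ and $\mathcal Q$.

\smallskip\noindent\textbf{(Step 3: the class $\mathscr A$.)}
We may assume that $m_0\ge0$, and that $a_{m_0}\ne0$ if $m_0>0$. Put $\sigma=m_0/q$. Let $\rho_j=a_{m_0}$ if $m_0>0$, and $\rho_j=a_0+W(y_j)$ if $m_0=0$. By \eqref{away}, $|\rho_j|\ge1/t$ for large $t$.

The leading term of $g_j$ at $+i\infty$ is $\rho_je_{y_j+\sigma}$ for $j\ge1$, and that of $g_0$ is $u_0\rho_0e_\sigma$. Thus $\W_0e_{-(k+1)\sigma}$ is a power series in $e_{-1/q}$ with constant term
\[u_0\prod_{j=0}^k\rho_j\prod_{0\le i<j\le k}(y_j-y_i).\]
This term has modulus at least $e^{-t}t^{-k-1}$. It is also the mean of the series over a fixed horizontal segment of length $2\pi q$. If $cB\ge2$ and $t$ is large, this contradicts \eqref{small}.

\smallskip\noindent\textbf{(Step 4: the class $\mathscr L$.)}
By \eqref{log} and Cauchy's estimate, $F''=O(\tau^{-\beta-1})$ when $\Re\zeta$ is bounded. So we can fix $\tau_1\ge\tau_0+200$ such that
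\begin{equation}\label{jump}
|F(\zeta+2\pi)-F(\zeta)|\ge c\quad\text{on }\mathcal Q:=[0,4\pi]+i[\tau_1,\tau_1+1].
\end{equation}
Lemma \ref{wron} gives $|\W(i\tau)|\ge t^{-Ck}$ at some height $\tau=C_1k^2$. Seen from $i\tau$, the segment $[-1,1]+i\tau_1$ has harmonic measure at least $c/\tau$ in $\{\Im\zeta>\tau_1\}$. By \eqref{upper} and subharmonicity, some point of this segment has $\log|\W|\ge-Ck^4\log t$.

Apply Cartan's minimum modulus estimate \cite[Lecture 11]{Lev96} around that point. Within distance $20$ of it, $\log|\W|\ge-Ck^4\log t$ outside discs whose radii sum to at most $1/4$. Hence there is $\tau_2\in[\tau_1,\tau_1+1]$ with
\begin{equation}\label{lower}
|\W|\ge\exp(-Ck^4\log t)\quad\text{on }\Gamma:=[0,4\pi]+i\tau_2.
\end{equation}
Put $\tilde g_j=e^{-y_j\tau_2}g_j$. On $\Gamma$, the matrix $\mathbf G=(\partial^{m-1}\tilde g_j)_{1\le m,j\le N}$ has entries at most $t^{Ck}$, and $|\det\mathbf G|=|\W|$. So $\|\mathbf G^{-1}\|\le\exp(Ck^4\log t)$. Define $\mathbf c(\zeta)\in\C^N$ by
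\[\partial^mg_0=\sum_j\mathbf c_j\,\partial^m\tilde g_j,\qquad0\le m<N.\]
Differentiating these equations gives $\mathbf G\,\partial\mathbf c=(0,\dots,0,\pm\W_0/\W)^{\top}$. By \eqref{small} and \eqref{lower}, $\mathbf c$ is constant along $\Gamma$ up to an error $\epsilon:=\exp(-cBt+Ck^4\log t)$. Freezing the coefficients, we obtain
\[|F\tilde U-\tilde W|\le C\epsilon\quad\text{on }\Gamma,\]
where $\tilde U,\tilde W$ are $2\pi$-periodic and $\tilde U-U$ is a linear combination of $e_{y_1},\dots,e_{y_k}$.

Subtract the values at $\zeta$ and $\zeta+2\pi$. By \eqref{jump}, $|\tilde U|\le C\epsilon$ on $[0,2\pi]+i\tau_2$. The mean of $\tilde U$ over this segment is $u_0$, so $e^{-t}\le C\epsilon$. Since $k^4\log t=o(t)$, this is false when $cB\ge2$ and $t$ is large.
\end{proof}

\section{The initial scale}\label{sinit}
From now on we assume only \textbf{(A1)}--\textbf{(A3)} and the WUC. Fix
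\begin{equation}\label{par}
\fa=\lceil500d/\alpha\rceil,\qquad K=8d\fa^2,\qquad J=4\fa,\qquad a_\ell=e^{\ell^{\alpha/4}},\qquad b_\ell=e^{-\ell^{\alpha/2}}.
\end{equation}
For $0<\gamma\le c_T/4$, put $\|u\|_{x,\gamma}=\sup_ye^{-\gamma|x-y|^\alpha}|u(y)|$.

\begin{Def}
A site $x$ is \emph{$(\ell,\gamma)$-regular} at energy $E$ if
\begin{equation}\label{reg}
|u(x)|\le a_\ell\|1_{\La_\ell(x)}Au\|_{x,\gamma}+b_\ell\|u\|_{x,\gamma}
\end{equation}
for all $u$ with $\|u\|_{x,\gamma}<\infty$. Otherwise it is \emph{singular}. A finite set $\La$ is \emph{$t$-resonant} if some $u\ne0$ supported in $\La$ has $\|Au\|_1\le e^{-t}\|u\|_1$.
\end{Def}

These properties depend only on the potential in $\La_\ell(x)$ and in $\La$, respectively.

\begin{thm}\label{init}
There is $c_0>0$ such that the following holds for small $\delta$, with $L_0=\lceil\delta^{-4/\alpha}\rceil$ and $\gamma_0=c_0\delta$. For each $E\le\delta$, a given site is $(L_0,\gamma_0)$-singular with probability at most $L_0^{-K}$.
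\end{thm}

\begin{proof}
Let $\La=\La_{L_0}$. Let $\Pi$ be the Fourier projection onto $\{\hat f\le\sqrt\delta\}$, and let $m=\Pi(0,0)$ be the normalized measure of this set. By \textbf{(A3)}, $m\log(1/\delta)\to0$ as $\delta\to0$.

The operator $Y=\Pi(2V-1)1_\La\Pi$ is a Rademacher sum of the rank-one operators $Y_y=\Pi\delta_y\delta_y^*\Pi$, $y\in\La$. They satisfy $\sum Y_y^2\le m$. The matrix Rademacher inequality \cite[Theorem 4.1]{Tro12} gives
\[\P(\|Y\|\ge\tfrac12)\le2|\La|e^{-1/(8m)}\le L_0^{-K}.\]
Suppose that a unit vector $u$ supported in $\La$ has $\langle u,Hu\rangle\le2\delta$. Then $\|u-\Pi u\|^2\le2\sqrt\delta$ and $\langle u,(2V-1)u\rangle\le-1+4\delta/\lambda$, so $\|Y\|\ge\frac12$. Outside the event above we therefore have $A_\La\ge\delta$.

Let $\phi(y)=2\gamma_0|y|^\alpha$. By \textbf{(A2)}, $\|e^{-\phi}Te^\phi-T\|\le C\gamma_0\le\delta/2$ if $c_0$ is small. Hence $\|e^{-\phi}A_\La^{-1}e^\phi\|\le2/\delta$. Since $1_\La u=A_\La^{-1}(1_\La Au-1_\La T1_{\La^c}u)$,
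\[|u(0)|\le C\delta^{-1}|\La|\big(\|1_\La Au\|_{0,\gamma_0}+e^{-\gamma_0L_0^\alpha}\|u\|_{0,\gamma_0}\big).\]
As $\gamma_0L_0^\alpha\ge2L_0^{\alpha/2}$ for small $\delta$, this implies \eqref{reg}.
\end{proof}

\section{The large scale: multi-scale analysis}\label{sMSA}
Put $L_{j+1}=L_j^{\fa}$ and $\gamma_{j+1}=\gamma_j-L_{j+1}^{-\alpha/4}$. For small $\delta$ we have $\gamma_0/2\le\gamma_j\le\gamma_0$ for all $j$.

\begin{thm}\label{LDT}
There is $\delta_*\in(0,\delta_0]$ such that for $\delta\le\delta_*$, $E\in[\delta/2,\delta]$ and $j\ge0$,
\[\P\big(x\text{ is }(L_j,\gamma_j)\text{-singular at }E\big)\le L_j^{-K}.\]
\end{thm}

\subsection{Proof of the inductive step}
The case $j=0$ is Theorem \ref{init}. Assume the bound for $(\ell,\gamma)=(L_j,\gamma_j)$, and write $(L,\gamma')=(L_{j+1},\gamma_{j+1})$. The following Wegner estimate is proved in Subsection \ref{sWeg}.

\begin{claim}\label{weg}
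$\P(\La_L\text{ is }L^{\alpha/8}\text{-resonant})\le\frac12L^{-K}$.
\end{claim}

Put $t=L^{\alpha/8}$. By independence, the probability that $\La_{L/2}$ contains $J$ singular sites with disjoint $\ell$-cubes is at most $((3L)^d\ell^{-K})^J\le L^{-2K}$. So, with probability at least $1-L^{-K}$, the cube $\La_L$ is not $t$-resonant and the singular sites of $\La_{L/2}$ lie in fewer than $J$ cubes of radius $2\ell$. We show that $0$ is then $(L,\gamma')$-regular.

Let $s(y)=\gamma|y|^\alpha$. Let $\Sigma\subset\R$ be the closed $2t$-neighbourhood of the values of $s$ at these singular sites. It has length at most $5Jt$. Define a continuous function $\Psi$ as follows. It equals the identity to the left of $\Sigma$, and has slope $1$ off $\Sigma$. On each component $[p,q]$ of $\Sigma$, it has slope $1$ on $[p,p+2t]$, slope $0$ on $[p+2t,q-2t]$, and slope $-1$ on $[q-2t,q]$. Then $\varphi=\Psi\circ s$ satisfies
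\[s-5Jt\le\varphi\le s,\qquad|\varphi(y)-\varphi(y')|\le\gamma|y-y'|^\alpha.\]
Given $u$ with $\|u\|_{0,\gamma'}<\infty$, put
\[\mathcal S=\sup e^{-\varphi}|u|<\infty,\qquad\mathcal N=\max_{\La_L}e^{-\varphi}|Au|\le e^{5Jt}\|1_{\La_L}Au\|_{0,\gamma'}.\]
We bound $e^{-\varphi(y)}|u(y)|$ in three cases.
\begin{itemize}
\item If $y\notin\La_{L/2}$, it is at most $\exp(5Jt-\frac12L^{3\alpha/4})\|u\|_{0,\gamma'}$.
\item If $y\in\La_{L/2}$ is regular, it is at most $a_\ell\mathcal N+b_\ell\mathcal S$, by \eqref{reg}.
\item If $y\in\La_{L/2}$ is singular, let $[p,q]$ be the component containing $s(y)$, and put $O=s^{-1}[p,q]\subset\La_L$. Then $\varphi\le\varphi(y)$ on $O$. If exactly one of $x,x'$ lies in $O$, then $\varphi(x')\le\varphi(y)-2t+\gamma|x-x'|^\alpha$. Non-resonance, applied to $1_Ou$, gives
\[|u(y)|\le e^t\big(\|1_OAu\|_1+\|[T,1_O]u\|_1\big)\le Ce^t|\La_L|e^{\varphi(y)}(\mathcal N+e^{-2t}\mathcal S).\]
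So $e^{-\varphi(y)}|u(y)|\le e^{2t}\mathcal N+\frac12\mathcal S$.
\end{itemize}
Together with $\varphi(0)\le0$, these bounds give
\[|u(0)|\le\mathcal S\le2e^{(5J+2)t}\|1_{\La_L}Au\|_{0,\gamma'}+e^{5Jt-\frac12L^{3\alpha/4}}\|u\|_{0,\gamma'}.\]
This implies \eqref{reg} at scale $L$, and proves Theorem \ref{LDT}.\qed

\subsection{The Wegner estimate}\label{sWeg}
To avoid boundary states we work on a torus $\Z_N^d=\Z^d/N\Z^d$. Here $2L+1\le N\le3L$, and $N$ is a multiple of $2\ell+1$. The potential is given by $\omega$ on a fundamental cube containing $\La_L$. We regard functions on the torus as periodic functions on $\Z^d$. Thus $A$ acts on them as a Hermitian matrix, and regularity keeps its meaning. Write $a=a_\ell$ and $b=b_\ell$. For large $\ell$, any fixed power of $N$ is less than $a$, and any fixed power of $a$ is less than $1/b$.

The next lemma is an anti-concentration bound that does not depend on the number of random sites.

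\begin{lem}\label{LO}
Let $\mathcal C\subset\Z_N^d$ have $\nu\ge1$ elements. Let $X$ be a set of sites at distance more than $\ell$ from $\mathcal C$ and from each other. Fix the potential off $X$, and let $A_\xi$ be the operator with values $\xi\in\{0,1\}^X$ on $X$. Assume that every site outside $\mathcal C$ is $(\ell,\gamma)$-regular for every $\xi$. For $s\ge\ell$ and $n\ge1$, let $\mathcal F$ be the set of $\xi$ for which some $u$ satisfies
\[\|u\|_1=1,\qquad\|A_\xi u\|_1\le e^{-10s},\qquad\#\{y\in X:|u(y)|\ge e^{-s}\}\ge n\nu.\]
Then $\P_\xi(\mathcal F)\le20\nu^{3/2}n^{-1/2}$.
\end{lem}

\begin{proof}
Let $\xi^y$ be $\xi$ with the bit at $y$ flipped. The potential at $y$ then changes by $\lambda_y=\lambda(1-2\xi_y)$.

\smallskip\noindent\textbf{(Step 1: an auxiliary Green's function.)}
By \eqref{reg}, every $u$ satisfies
\[\|u\|_\infty\le2a\|A_0u\|_\infty+\|1_{\mathcal C}u\|_\infty.\]
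Let $\mu\in[1,2]$, and let $u$ be a unit eigenvector of $A_0+\mu1_{\mathcal C}$ with eigenvalue in $[-a^{-5},a^{-5}]$. The last inequality gives $\|1_{\mathcal C}u\|^2\ge a^{-3}$. The eigenvalues are non-decreasing in $\mu$, and their derivative is $\|1_{\mathcal C}u\|^2$. So each of the $N^d$ eigenvalues stays in this window for a set of $\mu$ of measure at most $2a^{-2}$. We can therefore fix $\mu\in[1,2]$ such that, writing $G_\xi=(A_\xi+\mu1_{\mathcal C})^{-1}$, we have $\|G_0\|\le a^5$.

We claim that for all $\xi$ and all distinct $y,y'\in X$,
\begin{equation}\label{G}
\|G_\xi\|\le a^{13},\qquad|G_\xi(y,y')|\le ba^{13},\qquad a^{-2}\le|1+\lambda_yG_\xi(y,y)|\le a^{14}.
\end{equation}
The first bound implies the others. Indeed, $A_\xi G_\xi\delta_{y'}$ vanishes on $\La_\ell(y)$, so \eqref{reg} gives the second. For $u=G_\xi\delta_y$, we have $A_{\xi^y}u=(1+\lambda_yu(y))\delta_y$ on $\La_\ell(y)$. Hence
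\[|u(y)|\le a|1+\lambda_yu(y)|+ba^{13},\]
which gives the third. Thus \eqref{G} holds for $\xi=0$. For any $\xi$, the matrix $1+\lambda(G_0)_X\,\mathrm{diag}(\xi)$ is then diagonally dominant, and its inverse has norm at most $2a^2$. The resolvent identity gives $\|G_\xi\|\le a^5+2\lambda a^{12}$, which proves the claim.

\smallskip\noindent\textbf{(Step 2: reduction to a $\nu\times\nu$ matrix.)}
Put $S_\xi=\mu^{-1}-(G_\xi)_{\mathcal C}$. Then
\[S_{\xi^y}=S_\xi+\kappa_y\phi_y\phi_y^*,\qquad\phi_y=1_{\mathcal C}G_\xi\delta_y,\qquad\kappa_y=\frac{\lambda_y}{1+\lambda_yG_\xi(y,y)}.\]
By \eqref{G}, flipping another bit changes $G_\xi(y,y)$ by at most $\lambda a^{28}b^2$, which cannot change the sign of $\kappa_y$. Flipping $\xi_y$ turns $\kappa_y$ into $-\lambda_y(1+\lambda_yG_\xi(y,y))$, which has the opposite sign. So the signs $\sigma_y=\operatorname{sgn}\kappa_y$ are independent and symmetric, and $\sigma_y$ is a function of $\xi_y$ alone.

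Let $\eta=e^{-9s}$ and $\Theta(\xi)=\operatorname{Tr}\operatorname{arcsinh}(S_\xi/\eta)$. Then $|\Theta|\le10\nu s$. By Lemma \ref{rankone},
\[D_y:=\sigma_y\big(\Theta(\xi^y)-\Theta(\xi)\big)\ge0.\]

\smallskip\noindent\textbf{(Step 3: revealing the bits.)}
We reveal bits in $n$ stages. At stage $i$, let $Y_i\subset X$ be the unrevealed set, and let $\xi^{(i)}$ be $\xi$ with the bits in $Y_i$ set to $0$. Consider the rows $G_{\xi^{(i)}}(y,\cdot)|_{\mathcal C}$, $y\in Y_i$. By a fixed rule, choose among them a basis of their span with maximal volume. Let $B_i\subset Y_i$ index this basis, and reveal the bits in $B_i$. Then $|B_i|\le\nu$. By Cramer's rule, each of the rows is a combination of the chosen ones with coefficients of modulus at most $1$.

Let $v$ be supported in $\mathcal C$, and put $m=\max_{Y_i}|G_{\xi^{(i)}}v|$. Then $\max_{B_i}|G_{\xi^{(i)}}v|\ge m/\nu$. The resolvent identity and \eqref{G} give, for $y\in Y_i$,
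\[(G_\xi v)(y)=d_y\,(G_{\xi^{(i)}}v)(y)+O(ba^{14}m),\qquad a^{-2}\le|d_y|\le a^{14}.\]
Here $d_y$ is $1$ if $\xi_y=0$, and is $1+\lambda_yG_\xi(y,y)$ otherwise. Consequently
\begin{equation}\label{sel}
\max_{B_i}|G_\xi v|\ge a^{-18}\max_{Y_i}|G_\xi v|.
\end{equation}

Let $\xi\in\mathcal F$ with its function $u$, and put $v=\mu1_{\mathcal C}u$. Then $u-G_\xi v=G_\xi A_\xi u$ has norm at most $a^{13}e^{-10s}\le\eta$. Its restriction to $\mathcal C$ is $S_\xi v$, so $\|S_\xi v\|\le\eta$. Fewer than $n\nu$ sites have been revealed before stage $i$, so $Y_i$ contains a site with $|u|\ge e^{-s}$. By \eqref{sel}, some $y\in B_i$ has
\[|\langle\phi_y,v\rangle|=|(G_\xi v)(y)|\ge\tfrac12a^{-18}e^{-s}.\]
Since $|\kappa_y|\ge\lambda a^{-14}$, Lemma \ref{rankone} gives $D_y\ge s$. With $Q=\bigcup_iB_i$, we conclude that
\begin{equation}\label{infl}
\sum_{y\in Q}D_y\ge ns\quad\text{on }\mathcal F.
\end{equation}

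\smallskip\noindent\textbf{(Step 4: the probability estimate.)}
The event $\{y\in Q\}$ is unchanged when $\xi_y$ is flipped. Hence $\E[1_{y\in Q}D_y]=-2\E[1_{y\in Q}\sigma_y\Theta]$. Taken in the order of revelation, $\sum_{y\in Q}\sigma_y$ is a martingale with at most $n\nu$ steps of size $1$. Therefore
\[\E\sum_{y\in Q}D_y=-2\E\Big[\Theta\sum_{y\in Q}\sigma_y\Big]\le20\nu s\sqrt{n\nu}.\]
Comparing with \eqref{infl} proves the lemma.
\end{proof}

\begin{proof}[Proof of Claim \ref{weg}]
Let $P(t)$ be the probability that $\La_L$ is $t$-resonant. We show that, for $t\ge\ell^{61d}$,
\begin{equation}\label{rec}
P(20Bt)\le\ell^{-1}P(t)+(2\ell+1)^dL^{-2K}.
\end{equation}
Note that $E\ge1/t$ and $L\le t^{\fa}$, so the WUC is available with $M=\fa$.

\smallskip\noindent\textbf{(Step 1: a stopping site.)}
If $\La_L$ is $t$-resonant, let $z$ be the $\prec$-first site such that $\{y\in\La_L:y\preceq z\}$ is $t$-resonant. The event $\{z=z_0\}$ depends only on the potential at sites $\preceq z_0$, and $\sum_{z_0}\P(z=z_0)=P(t)$.

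Suppose that $u$ is supported in $\La_L$, with $\|u\|_1=1$ and $\|Au\|_1\le e^{-20Bt}$. Let $\vartheta=\|u1_{\succeq z}\|_1$. Applying the minimality of $z$ to $u1_{\prec z}$ gives
\[e^{-t}(1-\vartheta)\le e^{-20Bt}+C\vartheta.\]
So $\vartheta\ge ce^{-t}$, and $|u(x)|\ge e^{-2t}$ at some $x\succeq z$. By the WUC with parameter $2t$, there are at least $t^{1/5}$ sites $y\succ z$ with $|u(y)|\ge e^{-s}$, where $s=2Bt$. Periodization does not increase the $\ell^1$ norm, so $\|Au\|_1\le e^{-10s}$ also holds on the torus.

\smallskip\noindent\textbf{(Step 2: resampling a sublattice.)}
Let $\Xi$ be one of the $(2\ell+1)^d$ cosets of $(2\ell+1)\Z^d$ in the torus. Each $\ell$-cube contains exactly one site of $\Xi$. Let $\mathcal C_\Xi$ consist of the origin and of all $x$ that are singular for at least one value of the potential at $\Xi\cap\La_\ell(x)$. This set does not depend on $\omega|_\Xi$.

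A given $x\ne0$ belongs to $\mathcal C_\Xi$ with probability at most $2\ell^{-K}$. So, except with probability $(2N^d\ell^{-K})^J\le L^{-2K}$, fewer than $J$ such sites have disjoint $\ell$-cubes. In that case
\begin{equation}\label{size}
\nu:=|\mathcal C_\Xi|\le J(5\ell)^d.
\end{equation}
Suppose that \eqref{size} holds for every $\Xi$ and that $z=z_0$. Put
\[X_\Xi=\{y\in\Xi\cap\La_L:\ y\succ z_0,\ \operatorname{dist}(y,\mathcal C_\Xi)>\ell\}.\]
The distance condition removes at most $\nu$ sites of $\Xi$. By Step 1, for some $\Xi$ the set $X_\Xi$ contains at least
\[t^{1/5}(2\ell+1)^{-d}-\nu\ge\ell^{10d}\nu\]
sites with $|u|\ge e^{-s}$.

Now fix $z_0$ and $\Xi$, and condition on the potential outside $\{y\in\Xi\cap\La_L:y\succ z_0\}$. This determines the event $\{z=z_0\}$ and the sets $\mathcal C_\Xi$ and $X_\Xi$. Condition further on all sites outside $X_\Xi$. Lemma \ref{LO} applies with $n=\ell^{10d}$, and bounds the conditional probability by $C\ell^{3d/2-5d}$. Summing over $z_0$ and $\Xi$ gives \eqref{rec}.

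\smallskip\noindent\textbf{(Step 3: iteration.)}
Start from $P(\ell^{61d})\le1$ and apply \eqref{rec} $2K\fa$ times. This gives $P(C\ell^{61d})\le\frac12L^{-K}$. The function $P$ is non-increasing, and $L^{\alpha/8}\ge\ell^{62d}$ by \eqref{par}. The claim follows.
\end{proof}

\section{Elimination of the energy and proof of the localization}\label{sloc}
\begin{proof}[Proof of Theorem \ref{main}]
Theorems \ref{UC} and \ref{LDT} apply. Fix $\delta\le\delta_*$ and $I=[\delta/2,\delta]$, and put $R_j=L_{j+1}^3$. If $H\psi=E\psi$ and $x$ is $(\ell,\gamma)$-regular at an energy within $b_\ell/a_\ell$ of $E$, then \eqref{reg} gives
\begin{equation}\label{step}
|\psi(x)|\le2b_\ell\|\psi\|_{x,\gamma}.
\end{equation}

\smallskip\noindent\textbf{(Step 1: two almost sure events.)}
Write $L=L_{j+1}$. Take a $(b_L/a_L)$-net of $I$ with at most $e^{2L^{\alpha/2}}$ points. At a given energy, the probability that $\La_{R_j}$ contains $L$ sites that are $(L,\gamma_{j+1})$-singular and have disjoint $L$-cubes is at most $((3R_j)^dL^{-K})^L\le e^{-L}$. By Borel--Cantelli, almost surely the following holds for large $j$.
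\begin{itemize}
\item[(i)] For each energy in the net, there is $r\in[R_j/4,R_j/2]$ such that all $x$ with $\big||x|-r\big|\le L$ are $(L,\gamma_{j+1})$-regular.
\end{itemize}
Indeed, the singular sites lie in fewer than $L$ cubes of radius $2L$, and $R_j/4>L(6L+2)$.

Next, replace each eigenvalue of $H_{\La_{R_j}}$ by the nearest point of $I$, and call the resulting set $\mathcal E_j$. It depends only on $\omega|_{\La_{R_j}}$. By independence and \eqref{par}, the following fails with probability at most $(3R_j)^d(17R_{j+1})^dL_j^{-K}\le L_j^{-1}$.
\begin{itemize}
\item[(ii)] All $x$ with $2R_j\le|x|\le8R_{j+1}$ are $(L_j,\gamma_j)$-regular at all energies in $\mathcal E_j$.
\end{itemize}
So (ii) also holds almost surely for large $j$.

\smallskip\noindent\textbf{(Step 2: decay of solutions.)}
Let $\psi\ne0$ solve $H\psi=E\psi$, with $E\in I$ and $|\psi(x)|\le C(1+|x|)^d$. Take $r$ from (i), for the point of the net nearest to $E$. By \eqref{step} and \textbf{(A2)},
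\[\|(H-E)1_{\La_r}\psi\|=\|[T,1_{\La_r}]\psi\|\le C_\psi R_j^Cb_L.\]
Since $\|1_{\La_r}\psi\|$ is bounded below for large $j$, we get
\[\operatorname{dist}(E,\mathcal E_j)\le b_L^{1/2}\le b_{L_j}/a_{L_j}.\]
By (ii), \eqref{step} holds with $(\ell,\gamma)=(L_j,\gamma_j)$ throughout the annulus $2R_j\le|x|\le8R_{j+1}$.

Let $4R_j\le|x_0|\le4R_{j+1}$. The function $x\mapsto e^{-\gamma_j|x-x_0|^\alpha}|\psi(x)|$ attains a positive maximum. By \eqref{step} and the triangle inequality, it cannot do so in the annulus. Hence
\[|\psi(x_0)|\le\sup_{|x-x_0|\ge|x_0|/2}e^{-\gamma_j|x-x_0|^\alpha}|\psi(x)|\le C_\psi e^{-\gamma_0|x_0|^\alpha/8}.\]
These ranges of $x_0$ cover all large sites.

\smallskip\noindent\textbf{(Step 3: the spectral type.)}
We recall Shnol's argument. Let $\mu_{x,y}$ be the spectral measure of the pair $\delta_x,\delta_y$. Fix $y$ and put $\psi_E(x)=(d\mu_{x,y}/d\mu_{y,y})(E)$. Then $\int|\psi_E(x)|^2d\mu_{y,y}\le1$. For $\mu_{y,y}$-almost every $E$, it follows that $\psi_E(y)=1$, $H\psi_E=E\psi_E$ and $|\psi_E(x)|\le C_E(1+|x|)^d$. By Step 2, almost every such $E\in I$ is an eigenvalue. So the spectrum in $I$ is pure point, and Step 2 gives the decay of every eigenfunction.

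Finally take $\delta=2^{-i}\delta_*$, $i\ge0$, to cover $(0,\delta_*]$. The energy $0$ is not an eigenvalue, because $H\ge T$ and $\hat f>0$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Lemma \ref{kernel}, Theorem \ref{main} applies to the hoppings $T-\min\hat f$ and $\max\hat f-T$. The first gives the lower edge. For the upper edge, write
\[\max\hat f+\lambda-H=(\max\hat f-T)+\lambda(1-V),\]
and note that $1-V$ has the same law as $V$.
\end{proof}

\appendix
\section{A lower bound for the Wronskian}
\begin{lem}\label{wron}
Let $F$ satisfy \eqref{log}, and let $y_1<\dots<y_k$ be integers. Let $\W$ be the normalized Wronskian of the $2k$ functions $e_{y_j},Fe_{y_j}$, as in Section \ref{sUC}. There is $C_1$, independent of $k$ and the $y_j$, such that
\[|\W(i\tau)|\ge(|F'(i\tau)|/2)^k\quad\text{for }\tau=C_1k^2.\]
\end{lem}

\begin{proof}
Put $h=(F-F(i\tau))/\partial F(i\tau)$ and $h_m=\partial^mh(i\tau)$. Then $h_0=0$ and $h_1=1$. By \eqref{log}, $h'$ is bounded on the disc $|\zeta-i\tau|\le\tau/2$, so
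\[|h_m|\le C(m-1)!\,(2/\tau)^{m-1}.\]
For a polynomial $p$, the values of $p(\partial)e_{y_j}$ and $p(\partial)(he_{y_j})$ at $i\tau$, divided by $e_{y_j}(i\tau)$, are
\[p(y_j)\qquad\text{and}\qquad\Phi_j(p)=\sum_{m\ge1}\frac{p^{(m)}(y_j)}{m!}h_m.\]
So $|\W(i\tau)|=|F'(i\tau)|^k|D|$, where $D$ is the determinant of these $2k$ functionals on the basis $1,x,\dots,x^{2k-1}$.

Let $\varpi=\prod_l(x-y_l)$, $\varpi_i=\varpi/(x-y_i)$ and $\Delta=\prod_{i<j}(y_j-y_i)\ge1$. Pass to the basis
\[1,\ x,\ \dots,\ x^{k-1},\ \varpi\varpi_1,\ \dots,\ \varpi\varpi_k.\]
This change of basis has determinant $\pm\Delta$. The matrix becomes block triangular, and its first block has determinant $\pm\Delta$. Therefore $|D|=|\det(\Phi_j(\varpi\varpi_i))|$.

Expand $(\varpi\varpi_i)(y_j+x)/\varpi_j(y_j)^2$ in powers of $x$. The coefficient of $x$ is $\delta_{ij}$. Since $|y_j-y_l|\ge1$ for $l\neq j$, the coefficient of $x^m$ is at most that of $x(1+x)^{2k}$ in modulus, and so at most $(2k)^{m-1}/(m-1)!$. Hence
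\[\Phi_j(\varpi\varpi_i)=\varpi_j(y_j)^2(\delta_{ij}+\epsilon_{ij}),\qquad|\epsilon_{ij}|\le C\sum_{m\ge2}(4k/\tau)^{m-1}\le\frac1{2k}\]
if $C_1$ is large. Thus $|D|\ge\Delta^42^{-k}\ge2^{-k}$.
\end{proof}

\section{The sub-exponential kernel}
\begin{lem}\label{kernel}
Let $f(n)=e^{-|n|_1^\alpha}$, $0<\alpha<1$. The symbols $\hat f-\min\hat f$ and $\max\hat f-\hat f$ satisfy \textup{\textbf{(A1)}--\textbf{(A3)}}, and the corresponding hoppings lie in $\mathscr L$.
\end{lem}

\begin{proof}
By Pollard \cite{Pol46}, $e^{-x^\alpha}=\int_0^\infty e^{-sx}\varrho(s)\,ds$ for $x\ge0$, where $\varrho\ge0$ and
\[\varrho(s)=\frac1\pi\sum_{j\ge1}\frac{(-1)^{j+1}\Gamma(j\alpha+1)\sin(\pi j\alpha)}{j!}\,s^{-1-j\alpha}.\]
So $\varrho$ is holomorphic in $\Re s>0$, and $\varrho(s)\sim c_\alpha s^{-1-\alpha}$ at infinity, with $c_\alpha>0$. We have $\hat f(\theta)=\int_0^\infty\prod_{i=1}^dp_s(\theta_i)\varrho(s)\,ds$, where
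\[p_s(\zeta)=\frac{\sinh s}{\cosh s-\cos\zeta}=\frac12\coth\frac{s+i\zeta}2+\frac12\coth\frac{s-i\zeta}2.\]
For $s>0$, the function $p_s$ is positive on $\T$. It has a unique maximum at $0$ and a unique minimum at $\pi$, both non-degenerate. So $\hat f$ departs at least quadratically from each of its extreme values. This gives \textbf{(A3)}, and \textbf{(A1)}, \textbf{(A2)} are clear.

Put $\varrho_{\theta'}(s)=\varrho(s)\prod_{i\ge2}p_s(\theta_i)$. Its integral over $(0,\infty)$ is at most $\sum_{n\in\Z^{d-1}}e^{-|n|_1^\alpha}$. Thus $F(\zeta)=\int_0^\infty p_s(\zeta)\varrho_{\theta'}(s)\,ds$ is holomorphic and bounded in the strip $\pi/2<\Re\zeta<3\pi/2$.

For $\Im\zeta>2$, integrate instead along the broken line
\[0\ \to\ 1\ \to\ 1+i(\pi-\Re\zeta)\ \to\ \infty+i(\pi-\Re\zeta).\]
It stays at distance at least $1$ from the poles $\pm i\zeta+2\pi i\Z$. When $\zeta$ is in the strip, deforming the real axis to this line crosses no pole. Also $|\varrho_{\theta'}(s)|\le C|s|^{-1-\alpha}$ for $\Re s\ge1$. So this integral continues $F$ to a bounded holomorphic function on $\{\Im\zeta>2\}$, uniformly in $\theta'$.

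The contours for $\zeta$ and $\zeta+2\pi$ are separated by the single pole $s=-i\zeta$, where $p_s(\zeta)$ has residue $1$. Hence
\[F(\zeta+2\pi)-F(\zeta)=\pm2\pi i\,\varrho_{\theta'}(-i\zeta).\]
For $|\Re\zeta|\le\tau=\Im\zeta$ and large $\tau$, the right side has modulus comparable to $\tau^{-1-\alpha}$. Since $F$ is bounded, $F''=O(\tau^{-2})$, and the left side equals $2\pi F'(\zeta)+O(\tau^{-2})$. As $\alpha<1$, this proves \eqref{log} with $\beta=1+\alpha$. The class $\mathscr L$ is invariant under non-constant real affine changes of the symbol.
\end{proof}

\section{A rank-one perturbation lemma}
\begin{lem}\label{rankone}
Let $S$ be a Hermitian matrix, $S'=S+\kappa\phi\phi^*$ with $\kappa\in\R\setminus\{0\}$, and $\eta>0$. Put
\[D=\operatorname{sgn}(\kappa)\big(\operatorname{Tr}\operatorname{arcsinh}(S'/\eta)-\operatorname{Tr}\operatorname{arcsinh}(S/\eta)\big).\]
Then $D\ge0$. If $\|v\|\le2$ and $\|Sv\|\le\eta$, then $D\ge\log\big(|\kappa|\,|\langle\phi,v\rangle|^2/(9\eta)\big)$.
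\end{lem}

\begin{proof}
The ordered eigenvalues all move in the direction of $\kappa$, so $D\ge0$. Moreover, $|\frac d{dx}\log|x-i\eta||\le\frac d{dx}\operatorname{arcsinh}(x/\eta)$. With $R=(S-i\eta)^{-1}$, it follows that
\[e^D\ge\left|\frac{\det(S'-i\eta)}{\det(S-i\eta)}\right|=|1+\kappa\langle\phi,R\phi\rangle|\ge|\kappa|\,\eta\,\|R\phi\|^2.\]
Finally, $|\langle v,\phi\rangle|=|\langle(S+i\eta)v,R\phi\rangle|\le3\eta\|R\phi\|$.
\end{proof}

\end{document}
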